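\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\partial}
\newcommand{\tp}{^{\mathrm{top}}}
\newcommand{\sat}{^{\mathrm{sat}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}

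\title{Recognising almost free divisors,\\ and a Frobenius theorem with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost free divisors are defined as pull-backs of free divisors. We show that they can be recognised from their own equations. A reduced hypersurface germ in $\CC^n$, $n\geq4$, is almost free if and only if its singular scheme, with any component at the origin removed, is empty or Cohen--Macaulay of codimension two. This gives a converse to Mond's depth estimate for differential forms. A surface in $\CC^3$ is almost free if and only if its generically trivial deformations are unobstructed. For $n\geq3$ the free divisor and the inducing map are essentially unique, so that the singular Milnor fibre is intrinsic. We construct the free divisor by means of an extension theorem for singular Lie algebroids. This also extends Malgrange's Frobenius theorem to a class of integrable $1$-forms vanishing in codimension two.
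\end{abstract}

\section{Introduction}

Following K.~Saito \cite{saito}, one calls a reduced hypersurface $E$ in a smooth germ $W$ \emph{free} when the vector fields tangent to it form a free module $\Der(\log E)$. Write $T^{\log}_wE$ for the space of values of these fields at $w$. A map-germ $i:V=(\CC^n,0)\to W$ is \emph{algebraically transverse} to $E$ at $x$ if $T^{\log}_{i(x)}E$ and the image of $d_xi$ span $T_{i(x)}W$. If $E$ is free and this holds for all $x\neq0$, then $D=i^{-1}(E)$ is an \emph{almost free divisor} in the sense of Damon \cite{damonafd}. Isolated hypersurface singularities, generic hyperplane arrangements, and discriminants of finitely determined map-germs $\CC^q\to\CC^n$ with $q\geq n$ are all of this kind. By perturbing $i$ one obtains a singular Milnor fibre \cite{dm,damonafd}, and Mond \cite{mond} showed that the theory of Brieskorn and Greuel, with its differential forms and Gauss--Manin connection, carries over to this setting.

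All of this is really a theory of the pair $(E,i)$. Given only an equation $h$ for $D$, can one tell whether there is such a pair? And can there be two? For plane curves there can. The cusp is itself free, and as such has no vanishing homology; it is also the pull-back of $\{0\}\subset\CC$, and as such has two vanishing cycles.

For freeness itself there is an intrinsic test, due to Terao and Aleksandrov \cite{terao,aleks}. Put $R=\OO_V$ and $J_D=(h,\p h/\p x_1,\dots,\p h/\p x_n)$. Then $D$ is free exactly when $R/J_D$ is zero or Cohen--Macaulay of codimension two. The almost free divisor $xyz(x+y+z)=0$ only just fails this test: its singular scheme consists of six lines, which form a Cohen--Macaulay curve, and one embedded point. This suggests looking at the saturation $J_D\sat=\bigcup_k(J_D:\m^k)$, where $\m$ is the maximal ideal of $R$.

We call a deformation of $D$ \emph{generically trivial} if, to every finite order, it is locally trivial outside a subset of $V$ of codimension at least three (Definition \ref{gentriv}).

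\begin{theorem}\label{main}
Let $D\subset(\CC^n,0)$ be a reduced hypersurface. If $n\geq4$, the following are equivalent:
\begin{enumerate}
\item[(1)] $D$ is an almost free divisor;
\item[(2)] $R/J_D\sat$ is zero or Cohen--Macaulay of dimension $n-2$;
\item[(3)] $D$ is free outside $0$, and $\pd\Omega^1(\log D)\leq1$;
\item[(4)] $D$ is free outside $0$, and $\depth(\Omega^1_D/\mathrm{torsion})\geq\dim D-1$.
\end{enumerate}
If $n=3$, then (2)--(4) always hold, and $D$ is almost free if and only if its generically trivial deformations are unobstructed.
\end{theorem}

That (1) implies (4) is the first case of Mond's depth estimates \cite[4.2, 4.3]{mond}. The point is the converse, in which a free divisor has to be constructed. The distinction between $n=3$ and $n\geq4$ is necessary, since the Whitney umbrella is not almost free (Example \ref{umbrella}).

Call $E$ \emph{minimal} if $T_0^{\log}E=0$. By integrating vector fields, one can write any free divisor as the product of a minimal one and a smooth factor, and this factor plays no part in the theory.

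\begin{theorem}\label{unique}
Let $D=i^{-1}(E)\subset(\CC^n,0)$ be an almost free divisor, with $n\geq3$.
\begin{enumerate}
\item[(1)] A deformation of $D$, over any base, is obtained by deforming $i$ if and only if it is generically trivial.
\item[(2)] Let $D=i'^{-1}(E')$ be a second description of $D$ as an almost free divisor. If $E\subset W$ and $E'\subset W'$ are minimal, there is a holomorphic family of isomorphisms $\psi_x:(W,E,0)\to(W',E',0)$, $x\in V$, with $\psi_x(i(x))=i'(x)$.
\end{enumerate}
\end{theorem}

Thus $D$ determines $E$ and, up to automorphisms of $E$, the $\mathcal K_E$-equivalence class of $i$. In particular it determines the singular Milnor number.

To construct $E$ we forget the divisor and keep only the Lie algebroid $\Der(\log D)$. A \emph{free extension} of a Lie algebroid $L$ on $V$ is a Lie algebroid on some $V\times(\CC^r,0)$ which is free as a module, is transverse to $V$ outside codimension three, and induces $L$ on $V$ (Definition \ref{freeext}). Our main tool is the following.

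\begin{theorem}\label{frob}
A reflexive Lie algebroid $L$ on $(\CC^n,0)$ has a free extension if and only if
\begin{enumerate}
\item[(a)] the dual module $L^*$ has projective dimension at most one, and
\item[(b)] $L$ has a formal free extension at every point outside an analytic set of codimension at least four.
\end{enumerate}
Condition (b) holds in particular if $L$ is locally free outside such a set.
\end{theorem}

This has consequences for foliations too. For an ideal $I$ of height at least two, let $I\tp$ be the intersection of its primary components of height two, or $R$ if there are none.

\begin{theorem}\label{forms}
Let $\omega$ be a germ of holomorphic $1$-form on $(\CC^n,0)$ with $\omega\wedge d\omega=0$, whose coefficients generate an ideal $I$ of height at least two. Suppose that $R/I\tp$ is zero or Cohen--Macaulay, and that $I$ has no embedded prime of height three. Let $m$ be the minimal number of generators of $I\tp$. Then
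$$\omega=u\,F^*\eta$$
for a unit $u$, a map $F:(\CC^n,0)\to(\CC^m,0)$ and an integrable $1$-form $\eta$ on $(\CC^m,0)$.
\end{theorem}

If $\omega$ vanishes only in codimension at least three, then $m=1$ and this is Malgrange's theorem $\omega=u\,df$ \cite{mal1}. If $I\tp$ is a complete intersection, it says that $\omega$ comes from the plane; compare the theorem of Cerveau and Lins Neto on Kupka components in projective space \cite{cln}.

The proof of Theorem \ref{frob} owes much to Malgrange \cite{mal1,mal2}. We take from him the plan of adding variables and solving for the new structure order by order, and also the division lemma \ref{division}. He treats the case in which $\Omega^1_V\to L^*$ is onto, which never happens for $L=\Der(\log D)$. To\"en and Vezzosi \cite{tv} describe the formal local structure of quasi-smooth derived foliations, and this is the closest precedent for our formal construction. They assume that the derived structure is given, and they obtain convergence, from Malgrange's theorem, when $\Omega^1_V\to L^*$ is onto. Here the structure has to be constructed, and its convergence proved without that assumption. The technique of building a square-zero derivation on a resolution is also used in \cite{lls}.

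The conditions in Theorem \ref{main} have been studied for hyperplane arrangements: see \cite{ms,ds} for (3), and \cite{mns} for the Cohen--Macaulay property of $R/J_D\tp$. Theorem \ref{unique}(1) is in the spirit of the deformation theory of de Jong and van Straten \cite{js}.

Sections \ref{sections} and \ref{deformations} deal with divisors already known to be almost free, and prove Theorem \ref{unique}. Sections \ref{algebroids}--\ref{convergence} prove Theorem \ref{frob}. In Sections \ref{recognising} and \ref{last} we deduce Theorems \ref{main} and \ref{forms}.

\section{Sections of free divisors}\label{sections}

We identify finitely generated $R$-modules with germs of coherent sheaves on $V$. The empty set has infinite codimension, and the zero module counts as Cohen--Macaulay. ``Outside codimension $c$'' means outside a germ of analytic set of codimension at least $c$. We use three standard facts.
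\begin{itemize}
\item (The acyclicity lemma \cite{ps}.) A complex $0\to F_l\to\dots\to F_0$ of finite free modules which is acyclic outside codimension $l$ is acyclic.
\item A module of projective dimension at most $l$ has no non-zero section supported in codimension greater than $l$.
\item A reflexive module is free at primes of height at most two, and has projective dimension at most one at primes of height three. A module of projective dimension at most one which is free outside codimension three is reflexive.
\end{itemize}
Note that $I\tp$ consists of the functions which belong to $I$ outside codimension three.

\begin{lemma}\label{syz}
Let $a=(a_1,\dots,a_l)$ generate an ideal $I$ of height at least two. Let $K$ be the module of relations among the $a_j$, and put $M=K^*$. Then $\Ext^1(M,R)\simeq I\tp/I$. Moreover $\pd M\leq1$ if and only if $R/I\tp$ is Cohen--Macaulay, and in that case $K$ fails to be free precisely on the support of $I\tp/I$.
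\end{lemma}

\begin{proof}
Put $G=\Ext^2(R/I,R)$. Dualising $0\to K\to R^l\to I\to0$ gives
$$0\to R^l/Ra\to M\to G\to0.$$
Since $G$ is supported in codimension at least two, dualising again gives an exact sequence
$$0\to\Ext^1(M,R)\to R/I\to\Ext^2(G,R)\to\Ext^2(M,R)\to0,$$
and isomorphisms $\Ext^j(G,R)\simeq\Ext^j(M,R)$ for $j\geq3$. As $M$ is reflexive, $\Ext^1(M,R)$ is supported in codimension at least three. If $f,g$ is a regular sequence in $I$, then $\Ext^2(G,R)=\Hom(G,R/(f,g))$, whose associated primes all have height two. Hence $\Ext^1(M,R)=I\tp/I$.

If $\pd M\leq1$, then $\Ext^j(G,R)=0$ for $j\neq2$. So $G$ is Cohen--Macaulay, and therefore so is $\Ext^2(G,R)=R/I\tp$.

Conversely, suppose that $R/I\tp$ is Cohen--Macaulay. Then so are $G=\Ext^2(R/I\tp,R)$ and $\Ext^2(G,R)$, and $\Ext^j(M,R)=0$ for $j\geq3$. The module $\Ext^2(M,R)$ is the cokernel of an injection between modules of projective dimension at most two, so its projective dimension is at most three. It is supported in codimension at least four, because $M$ is reflexive. Hence it is zero, and $\pd M\leq1$.

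Finally, a module of projective dimension at most one is free exactly where $\Ext^1(\,\cdot\,,R)$ vanishes, and $K=M^*$.
\end{proof}

The module of relations among $h$ and its partial derivatives is $\Der(\log D)$, and its dual is $\Omega^1(\log D)$ \cite{saito}. So the lemma applies to these modules, with $I=J_D$.

\begin{lemma}\label{pull}
Let $0\to\OO_W^N\to\OO_W^{N+1}\to\tilde I\to0$ be a resolution of an ideal of $\OO_W$, and let $i:V\to W$ be a map. Suppose that the ideal $i^*\tilde I\subseteq R$ agrees outside codimension three with an ideal $I$ of height at least two. Then $i^*\tilde I=I\tp$, and the resolution pulls back to a resolution of $I\tp$. In particular $\tilde I$ and $I\tp$ have the same minimal number of generators.
\end{lemma}

\begin{proof}
The pulled-back complex $0\to R^N\to R^{N+1}\to R$ is split exact off the zero set of $i^*\tilde I$, which has codimension at least two. So it is acyclic. Thus $\pd R/i^*\tilde I\leq2$, and $i^*\tilde I$ has no associated prime of height greater than two.
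\end{proof}

It costs nothing to allow non-isolated failure of transversality. For the rest of this section and the next, $n\geq3$.

\begin{definition}
The divisor $D\subset V$ is a \emph{section} of the free divisor $E\subset W$ if $D=i^{-1}(E)$, where $i$ is algebraically transverse to $E$ outside codimension three.
\end{definition}

Given such an $i$, let $h_E$ be a reduced equation for $E$, put $h=h_E\circ i$, and take $S=(\CC^r,0)$ with $r=\dim W$. The divisor
$$\tilde D=\{(x,s)\in V\times S: h_E(i(x)+s)=0\}$$
is isomorphic to $V\times E$, and so is free. Let $\nu:\Der(\log\tilde D)\otimes R\to R^r$ send a vector field to its $\p/\p s$-components along $V=V\times\{0\}$. The image of $\nu$ is generated by the $\p i/\p x_j$ and $i^*\Der(\log E)$. So $\nu$ is onto at $y$ if and only if $i$ is algebraically transverse to $E$ at $y$.

Near such a point, the fields $\p/\p s_a$ lift to fields tangent to $\tilde D$. Integrating these gives
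\begin{equation}\label{triv}
h_E(i(x)+s)=u(x,s)\,h(\gamma(x,s)),\qquad u(x,0)=1,\quad\gamma(x,0)=x.
\end{equation}
Hence, at $y$, the equation $h$ is reduced, $D$ is free, $\ker\nu=\Der(\log D)$, and $i^*J_E=J_D$. It follows that $h$ is reduced everywhere. It also follows that $\ker\nu=\Der(\log D)$ everywhere, since both modules are reflexive.

The next proposition is a variant of \cite[2.2]{mond}.

\begin{proposition}\label{nec}
Let $D=i^{-1}(E)$ be a section of a free divisor. Then
\begin{enumerate}
\item[(1)] $\pd\Omega^1(\log D)\leq1$, and $\Omega^1(\log D)$ is generated by $\Omega^1_V$ and $i^*\Omega^1(\log E)$;
\item[(2)] $\coker\nu\simeq J_D\tp/J_D$, and $i$ is algebraically transverse to $E$ exactly where $D$ is free;
\item[(3)] $i^*J_E=J_D\tp$;
\item[(4)] if $E$ is minimal and $J_D\tp$ is minimally generated by $m$ elements, then $\dim W=m$ when $h_E$ lies in the ideal of its partial derivatives, and $\dim W=m-1$ otherwise.
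\end{enumerate}
\end{proposition}

\begin{proof}
The transpose of $\nu$ is the injection $R^r\to\Omega^1(\log\tilde D)\otimes R$ given by $ds_1,\dots,ds_r$. Its cokernel has projective dimension at most one and is free outside codimension three, so it is reflexive. By \eqref{triv}, restriction of forms identifies this cokernel with $\Omega^1(\log D)$ outside codimension three, and therefore everywhere. This proves (1). It also shows that $\coker\nu=\Ext^1(\Omega^1(\log D),R)$, so (2) follows from Lemma \ref{syz}.

For (3), apply Lemma \ref{pull} to the resolution
$$0\to\Der(\log E)\to\OO_W^{\,r+1}\to J_E\to0.$$
If $E$ is minimal, the only entries of its matrix which can be units are the coefficients of $h_E$. So at the origin the matrix has rank one if $h_E$ lies in the ideal of its partial derivatives, and rank zero otherwise. This gives (4).
\end{proof}

By (2), the almost free divisors are precisely those sections of free divisors which are free outside $0$.

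\section{Deformations and uniqueness}\label{deformations}

Let $T$ be any germ of complex space. Write $\n=(t_1,\dots,t_d)$ for the maximal ideal of $\OO_T$, and $A_k=\OO_T/\n^{k+1}$. A deformation of $D$ over $T$ is a hypersurface $H=0$ in $V\times T$ with $H(x,0)=h(x)$.

For $y\in V$, let $G_y(A_k)$ be the group of operators $f\mapsto u\cdot(f\circ\gamma)$ on $\OO_{V,y}\otimes A_k$, where $u\equiv1$ and $\gamma\equiv x$ modulo $\n$. This is a unipotent group. Its Lie algebra consists of the operators $b_0+\sum b_j\p/\p x_j$ with all $b_j\equiv0$ modulo $\n$.

\begin{definition}\label{gentriv}
The deformation is \emph{generically trivial} if, for each $k$, the class of $H$ modulo $\n^{k+1}$ lies in $G_y(A_k)h$ at all points $y$ outside codimension three. Generically trivial deformations are \emph{unobstructed} if, for every surjection $A'\to A$ of Artin local $\CC$-algebras, each such deformation over $A$ lifts to one over $A'$.
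\end{definition}

\begin{proof}[Proof of Theorem \ref{unique}]
The proof works for any section of a free divisor.

(1) Suppose that $H$ is a unit times $h_E(i(x)+s(x,t))$, with $s(x,0)=0$. Substituting $s(x,t)$ in \eqref{triv} shows that the deformation is generically trivial.

Conversely, let $H$ be generically trivial. We look for $u\equiv1$ and $\tilde\imath\equiv i$ modulo $\n$ such that $H=u\cdot h_E\circ\tilde\imath$. Suppose we have a solution modulo $\n^k$, with $k\geq1$, and lift $u$ and $\tilde\imath$ arbitrarily to $A_k$. Put $H'=u\cdot h_E\circ\tilde\imath$. Over $A_k$ we have $H=H'+g$ with $g\in R\otimes\n^k/\n^{k+1}$.

At points $y$ outside codimension three, $H=\Gamma_1h$ and $H'=\Gamma_2h$ with $\Gamma_1,\Gamma_2\in G_y(A_k)$. Every element of this group fixes $g$. So $\Gamma=\Gamma_2^{-1}\Gamma_1$ satisfies $(\Gamma-1)h=g$ and $(\Gamma-1)^2h=0$, whence
$$g=(\log\Gamma)h.$$
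Thus the coefficients of $g$ lie in $J_D$ at $y$. They therefore lie in $J_D\tp$, which is $i^*J_E$ by Proposition \ref{nec}. Write $g=vh+\sum_j\xi_j\,(\p h_E/\p w_j)\circ i$, with $v,\xi_j\in R\otimes\n^k/\n^{k+1}$. Then $u+v$ and $\tilde\imath+\xi$ give a solution modulo $\n^{k+1}$.

In the limit we obtain a formal solution $(v_l,\zeta_l)$ of the analytic equation
$$H=\Bigl(1+\sum_l t_lv_l\Bigr)\,h_E\Bigl(i+\sum_l t_l\zeta_l\Bigr)$$
over $\OO_{V\times T}$. By Artin's approximation theorem \cite{artin} there is a convergent solution.

(2) The deformation $h_E(i(x)+t)$, over $T=W$, is generically trivial. By (1), applied to $i'$, it is obtained by deforming $i'$. Substituting $t=w-i(x)$, we get a map $\psi:V\times W\to W'$ such that $\psi(x,i(x))=i'(x)$ and $h_{E'}\circ\psi$ is a unit times $h_E(w)$.

The set where $\psi$ is not algebraically transverse to $E'$ meets the graph of $i$ in a subset of codimension at least three in the graph. So it has codimension at least three in $V\times W$, and $V\times E$ is a section of $E'$. But $V\times E$ is free, so $\psi$ is algebraically transverse to $E'$ at $0$, by Proposition \ref{nec}(2).

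As $E'$ is minimal, $\psi$ is a submersion, and
$$\ker d_0\psi=T_0^{\log}(V\times E)=T_0V\oplus0,$$
the last equality holding because $E$ is minimal. Hence $\p\psi/\p w$ is invertible.

It remains to see that $\psi(x,0)=0$. Each $\p/\p x_j$ is tangent to $\psi^{-1}(E')$, so $\p\psi/\p x_j\in\psi^*\Der(\log E')$. All fields in $\Der(\log E')$ vanish at $0$. The ideal generated by the components of $\psi$ is therefore stable under the $\p/\p x_j$, and all derivatives of $\psi(x,0)$ vanish at the origin. We take $\psi_x=\psi(x,\cdot)$.
\end{proof}

Mond's complex $\check\Omega^\bullet_D$ is defined in \cite[3.8]{mond} as the quotient of $\Omega^\bullet_V$ by the ideal generated by $i^*(h_E\Omega^\bullet(\log E))$.

\begin{corollary}
For an almost free divisor $D\subset(\CC^n,0)$ with $n\geq3$, the existence of a singular Milnor fibre, and its topology, do not depend on the choice of $(E,i)$. Moreover
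$$\check\Omega^k_D=\Omega^k_V\big/\,h\cdot\textstyle\bigwedge^k\Omega^1(\log D),$$
where the products are taken among meromorphic forms.
\end{corollary}

\begin{proof}
We may take $E$ and $E'$ minimal. If $i_t$ is a perturbation of $i$, then $x\mapsto\psi_x(i_t(x))$ is a perturbation of $i'$, with the same preimage and the same points of transversality. The formula follows from Proposition \ref{nec}(1), since $\Omega^\bullet(\log E)$ is the exterior algebra on $\Omega^1(\log E)$ \cite{saito}.
\end{proof}

\begin{example}
Let $f:(\CC^q,0)\to(\CC^n,0)$, with $q\geq n\geq3$, have finite $\mathcal A_e$-codimension. It is the pull-back of a stable map $F$ by a map $i$, which exhibits the discriminant of $f$ as an almost free divisor \cite{damonKV}. Deforming $i$ unfolds $f$. So every generically trivial deformation of the discriminant, over a smooth base, is the discriminant of an unfolding of $f$.
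\end{example}

\section{Differential forms on Lie algebroids}\label{algebroids}

A \emph{Lie algebroid} on $V$ is a germ of coherent sheaf $L$ with a $\CC$-bilinear Lie bracket and an $R$-linear, bracket-preserving map $a:L\to\theta_V$, the \emph{anchor}, such that $[\xi,f\eta]=f[\xi,\eta]+(a(\xi)f)\eta$. We assume that $L$ is reflexive. Put $M=L^*$, and let $Z$ be the set where $L$ is not free. It has codimension at least three. Off $Z$, Cartan's formula defines an exterior derivative $d$ on $\bigwedge M$, which determines the bracket and the anchor.

Let $S=(\CC^r,0)$, and let $\tilde L$ be a Lie algebroid on $V\times S$ which is free as a module. As before, let $\nu:\tilde L\otimes R\to R^r$ be given by the $\p/\p s$-components of the anchor. The sections of $\tilde L$ whose anchor is tangent to $V$ form a Lie algebra, in which $(s)\tilde L$ is an ideal. The quotient is $\ker\nu$, which is thus a Lie algebroid on $V$.

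\begin{definition}\label{freeext}
$\tilde L$ is a \emph{free extension} of $L$ if $\nu$ is onto outside codimension three and $\ker\nu\simeq L$ as Lie algebroids. A \emph{formal free extension} is defined in the same way, with $R[[s]]$ in place of $\OO_{V\times S}$.
\end{definition}

Given either kind of extension, the transpose of $\nu$ is injective and its cokernel is reflexive, as in Proposition \ref{nec}. The dual of this cokernel is $L$, so the cokernel is $M$, and $\pd M\leq1$. Also, a free extension is a free extension at all nearby points. Thus (a) and (b) of Theorem \ref{frob} are necessary.

To prove that they are sufficient, fix a presentation
\begin{equation}\label{pres}
0\to R^r\xrightarrow{\ \phi\ }R^N\to M\to0.
\end{equation}
Let $\Lambda$ be the exterior algebra over $R$ on the basis $e_1,\dots,e_N$ of $R^N$, and let $\phi_1,\dots,\phi_r\in\Lambda^1$ be the columns of $\phi$. They are linearly independent off $Z$. Put
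$$\A=\Lambda[s_1,\dots,s_r]=\bigoplus\A^{j,l},$$
where $\A^{j,l}$ has degree $j$ in the $e$'s and degree $l$ in the $s$'s. We say that its elements have \emph{degree} $j$ and \emph{weight} $j+l$. Note that $\A/(s,\phi)=\bigwedge M$.

Let $\g^p_k$ be the module of graded derivations
$$X=\sum X(x_i)\frac{\p}{\p x_i}+\sum X(e_j)\frac{\p}{\p e_j}+\sum X(s_a)\frac{\p}{\p s_a}$$
which raise degree by $p$ and weight by $k$. Explicitly,
\begin{equation}\label{bideg}
X(x_i)\in\A^{p,\,k-p},\qquad X(e_j)\in\A^{p+1,\,k-p},\qquad X(s_a)\in\A^{p,\,k-p+1}.
\end{equation}
It is a finite free $R$-module, and is zero for $p<-1$. Put
$$Q_0=\sum_a\phi_a\frac{\p}{\p s_a}\in\g^1_0,\qquad\delta X=[Q_0,X]=Q_0X-(-1)^pXQ_0.$$
Then $\delta$ is $R$-linear and $\delta^2=0$. A cycle $X\in\g^k_k$ preserves the ideal $(s,\phi)$, because $X(s_a)\in(s)$ and $X(\phi_a)=\pm Q_0X(s_a)\in(\phi)$. So it induces a derivation of $\bigwedge M$. A boundary induces zero.

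\begin{definition}
A \emph{solution} for the presentation \eqref{pres} is a formal series $Q=Q_0+Q_1+Q_2+\cdots$, with $Q_k\in\g^1_k$, such that $Q^2=0$ and $Q_1$ induces $d$ off $Z$.
\end{definition}

\begin{lemma}\label{dictionary}
A solution which converges near $0\in V\times S$ defines a free extension of $L$. If $L$ has a formal free extension, then every presentation \eqref{pres} has a solution.
\end{lemma}

\begin{proof}
By Cartan's formula, Lie algebroid structures on a free module correspond to derivations $Q$, of degree one and square zero, on the exterior algebra of its dual \cite{vaintrob}. The part of $Q$ of weight zero is $\sum\phi_a\p/\p s_a$, where $\phi$ is the transpose of $\nu$. Where $\nu$ is onto, the complex of forms of $\ker\nu$ is the quotient by the ideal $(s,Qs)=(s,\phi)$, and its differential is induced by $Q_1$. This proves the first statement, since the bracket and anchor of $L$ are determined by their restrictions off $Z$. It also shows that a formal free extension gives a solution for \emph{some} presentation.

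Every presentation is isomorphic to the sum of a minimal one and copies of the identity map $R\to R$. An isomorphism of presentations induces an $R$-linear change of the variables $s$ and $e$, and this carries solutions to solutions. To add a copy of $R\to R$, we adjoin new variables $s,e$ and set $Qs=e$, $Qe=0$.

To remove one, suppose that $\phi_r=e_N$ and that the other $\phi_a$ do not involve $e_N$. Then $e_1,\dots,e_{N-1},Qs_r$ is a basis for the elements of degree one over $R[[s]]$. So the quotient of $\Lambda[[s]]$ by the $Q$-stable ideal $(s_r,Qs_r)$ is the algebra belonging to the smaller presentation, and $Q$ induces a solution on it.
\end{proof}

\section{Algebraic properties}\label{algebraic}

Separating the equation $Q^2=0$ by weight gives $\delta Q_1=0$ and
\begin{equation}\label{recursion}
\delta Q_k=B_k,\qquad\text{where}\quad B_k=-\sum_{j=1}^{k-1}Q_{k-j}Q_j\in\g^2_k\qquad(k\geq2).
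\end{equation}
We show in this section that these equations can be solved one after another, whatever choices are made along the way. This freedom of choice is what will give convergence.

\begin{lemma}\label{offZ}
Off $Z$, the complex $(\g^\bullet_k,\delta)$ has cohomology only in degree $k$. There the class of a cycle is determined by the derivation which it induces on $\bigwedge M$.
\end{lemma}

\begin{proof}
Near a point outside $Z$ we may change basis so that $\phi_a=e_a$ for $a\leq r$. We then identify $\bigwedge M$ with the exterior algebra on the remaining $e_j$. Put $\iota=\sum_{a\leq r}s_a\p/\p e_a$, so that
$$\epsilon=[Q_0,\iota]=\sum_{a\leq r}\Bigl(s_a\frac{\p}{\p s_a}+e_a\frac{\p}{\p e_a}\Bigr).$$
The operator $\ad\epsilon$ is diagonalisable, commutes with $\delta$, and is homotopic to zero. So only its kernel contributes to the cohomology.

This kernel is the direct sum of two subcomplexes. The first consists of the derivations of $\bigwedge M$. On these $\delta=0$, and weight equals degree. The second is $\bigwedge M\otimes_\CC\End_\CC(U)$, where $U$ is the complex spanned by the $s_a$ and $e_a$, $a\leq r$, with differential $s_a\mapsto e_a$. It is exact because $U$ is.
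\end{proof}

\begin{lemma}\label{depth}
At every point of $V$:
\begin{enumerate}
\item[(1)] $\pd(\g^1_1/\delta\g^0_1)\leq2$;
\item[(2)] for $k\geq2$, $H^1(\g^\bullet_k)=0$ and $\pd(\g^2_k/\delta\g^1_k)\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complexes
$$0\to\g_1^{-1}\to\g^0_1\to\g^1_1\qquad\text{and}\qquad0\to\g_k^{-1}\to\g^0_k\to\g^1_k\to\g^2_k\quad(k\geq2)$$
are acyclic off $Z$, by Lemma \ref{offZ}. Since $Z$ has codimension at least three, the acyclicity lemma applies.
\end{proof}

\begin{proposition}\label{unobstructed}
Assume (a) and (b) of Theorem \ref{frob}.
\begin{enumerate}
\item[(1)] There is a cycle $Q_1\in\g^1_1$ which induces $d$ off $Z$.
\item[(2)] Let $Q_1$ be such a cycle, let $k\geq2$, and let $Q_2,\dots,Q_{k-1}$ be any solutions of the equations \eqref{recursion} of weight less than $k$. Then $B_k\in\delta\g^1_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
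Let $Y$ be the set in (b). By Lemma \ref{dictionary}, at each $y\notin Y$ the germ of our presentation has a solution $\hat Q$.

(1) Put $\mathcal P=\g^1_1/\delta\g^0_1$. At each $y\notin Y$, the class of $\hat Q_1$ is a germ of section of $\mathcal P$. These germs agree off $Z$, by Lemma \ref{offZ}. As $\pd\mathcal P\leq2$, the sheaf $\mathcal P$ has no sections supported on $Z$, so they patch to a section over $V\setminus Y$.

By Scheja's theorem \cite{scheja}, sections of a coherent sheaf of projective dimension at most two on a manifold extend across analytic sets of codimension at least four. Let $Q_1\in\g^1_1$ represent the extension at $0$. Then $\delta Q_1$ vanishes off $Y$, and hence everywhere.

(2) Fix $y\notin Y$ close to $0$. We claim that $\hat Q$ can be chosen so that $\hat Q_j=Q_j$ for all $j<k$. Suppose that $1\leq j<k$, and that equality holds in weights less than $j$. Then
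$$\hat Q_j-Q_j=\delta X$$
for some germ $X\in\g^0_j$ at $y$. For $j=1$, this is because the class of $\hat Q_1-Q_1$ in $\mathcal P$ is supported on $Z$. For $j\geq2$, it follows from \eqref{recursion} and Lemma \ref{depth}(2). Now
$$e^{\ad X}\hat Q=\hat Q-\delta X+(\text{terms of weight}>j)$$
is again a solution, and it agrees with $Q_0+\dots+Q_j$ up to weight $j$. This proves the claim.

With this choice of $\hat Q$ we have $B_k=\delta\hat Q_k$ at $y$. So the class of $B_k$ in $\g^2_k/\delta\g^1_k$ is supported on $Y$. This module has projective dimension at most three and $Y$ has codimension at least four, so the class is zero.
\end{proof}

\section{Convergence}\label{convergence}

Each step of \eqref{recursion} differentiates the earlier terms. As in the Cauchy--Kovalevskaya theorem, we can afford this if inverting $\delta$ in weight $k$ gains a factor $1/k$. We obtain that factor by identifying $Q_0$, in low degrees, with the exterior derivative in the variables $s$.

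For a polyradius $\rho$ and $t\in[\frac12,1]$, put
$$\Bigl\|\sum c_{\alpha\beta\mu}\,x^\alpha s^\beta e_\mu\Bigr\|_t=\sum|c_{\alpha\beta\mu}|\,\rho^\alpha\,t^{|\alpha|+|\beta|},$$
where the $e_\mu$ are the exterior monomials in the $e_j$. This norm, which may be infinite, is submultiplicative. The norm of a vector or of a derivation is the sum of the norms of its coefficients.

The following lemma is due to Malgrange \cite{mal1}. We include the short proof by division.

\begin{lemma}\label{division}
Let $u:R^p\to R^q$ be $R$-linear. There is a $\CC$-linear map $\sigma:R^q\to R^p$ with $u\sigma u=u$, and there are arbitrarily small $\rho$ for which an estimate $\|\sigma f\|_t\leq C\|f\|_t$ holds for all $f$ and all $t\in[\frac12,1]$.
\end{lemma}

\begin{proof}
Choose positive reals $w_1,\dots,w_n,v_1,\dots,v_q$, linearly independent over $\mathbb Q$. Give the monomial $x^\alpha$ in the $l$-th component the value $w\cdot\alpha+v_l$. The initial term of an element of $R^q$ is its term of least value. Choose finitely many $g_j=u(a_j)$ whose initial terms $m_j$ generate the module of initial terms of the image of $u$.

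Assign each monomial which is divisible by some $m_j$ to the first such $j$. This writes any $f$ as $\sum q_j(f)m_j+\mathrm{rem}(f)$, where no term of $\mathrm{rem}(f)$ is divisible by any $m_j$. Put $\tau f=\sum q_j(f)(m_j-g_j)$.

Take $\rho_i=\varepsilon^{w_i}$, and pass to the equivalent norm in which the $l$-th component is multiplied by $\varepsilon^{v_l}$. For all small $\varepsilon$, the $a_j$ have finite norm, and $\|m_j-g_j\|_t\leq\frac12\|m_j\|_t$ for all $j$ and $t$. Hence $\|\tau f\|_t\leq\frac12\|f\|_t$. The series $f'=\sum_{k\geq0}\tau^kf$ therefore defines an element of $R^q$, independent of $\varepsilon$, with $\|f'\|_t\leq2\|f\|_t$. We have
$$f=f'-\tau f'=\sum q_j(f')g_j+\mathrm{rem}(f').$$
If $f$ lies in the image of $u$, then so does $\mathrm{rem}(f')$, which must therefore be zero. We take $\sigma f=\sum q_j(f')a_j$.
\end{proof}

By taking a direct sum, one sees that the same $\rho$ will serve for finitely many maps. We apply this to
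$$u_j:(\Lambda^{j-1})^r\to\Lambda^j,\qquad(\alpha_a)\mapsto\sum\phi_a\wedge\alpha_a\qquad(j=1,2,3),$$
and obtain maps $\sigma_j$. We fix a cycle $Q_1$ inducing $d$, and then fix $\rho$ so small that $Q_1$, the $\phi_a$ and the first derivatives of the $\phi_a$ have finite norm for $t=1$. From now on, $C$ denotes various constants independent of $t$ and of the weight.

\begin{lemma}\label{homotopy}
There are $\CC$-linear maps $\kappa:\A^{j,l}\to\A^{j-1,l+1}$, for $j\leq3$ and $l\geq0$, such that
$$Q_0\kappa+\kappa Q_0=1\ \text{ on }\A^{j,l}\ \text{ for }j\leq2,\ l\geq1,\qquad\text{and}\qquad\|\kappa w\|_t\leq\frac{C}{l+1}\|w\|_t.$$
\end{lemma}

\begin{proof}
We use Saito's generalisation of the de Rham lemma \cite{saitodR}. It states that if $\alpha\in\Lambda^j$ satisfies $\phi_1\wedge\dots\wedge\phi_r\wedge\alpha=0$, and $j$ is less than the codimension of the zero set of $\phi_1\wedge\dots\wedge\phi_r$, then $\alpha\in(\phi)$. Here it applies for $j\leq2$.

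Put $U^0=R$ and $U^j=\ker(u_j\sigma_j)$. Since $u_j\sigma_j$ is a projection onto the image of $u_j$, the vector space $U^j$ is a complement to $(\phi)\cap\Lambda^j$. By repeated use of the formula $w=(w-u_j\sigma_jw)+\sum\phi_a\wedge(\sigma_jw)_a$, we can write any $w\in\Lambda^j$, $j\leq3$, as
\begin{equation}\label{decomp}
w=\sum_{\lambda\subseteq\{1,\dots,r\}}\phi_\lambda\wedge c_\lambda,\qquad c_\lambda\in U^{j-|\lambda|},\quad\|c_\lambda\|_t\leq C\|w\|_t.
\end{equation}
Here $\phi_\lambda$ is the ordered product of the $\phi_a$ with $a\in\lambda$.

This expression is unique. For suppose that $w=0$. Then $c_\emptyset\in U^j\cap(\phi)=0$. If some $c_\lambda\neq0$, choose such a $\lambda$ of least cardinality, and multiply \eqref{decomp} by all the $\phi_a$ with $a\notin\lambda$. This gives $\phi_1\wedge\dots\wedge\phi_r\wedge c_\lambda=0$. As $c_\lambda$ has degree at most two, it lies in $(\phi)$, and so is zero.

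Now replace $\phi_a$ by $ds_a$ in \eqref{decomp}. This identifies $\A$, in degrees at most three, with the tensor product over $\CC$ of $U^\bullet$ and the polynomial differential forms in $s$. Under this identification $Q_0$ is the exterior derivative in $s$. We take for $\kappa$ the usual homotopy of the Poincar\'e lemma: for $\lambda=\{a_1<\dots<a_p\}$ and $c\in U^\bullet$,
$$\kappa(s^\beta\phi_\lambda\wedge c)=\frac{1}{|\beta|+p}\sum_{b=1}^p(-1)^{b-1}s_{a_b}s^\beta\,\phi_{\lambda\setminus\{a_b\}}\wedge c,$$
with $\kappa=0$ when $p=0$. The estimate follows from \eqref{decomp}.
\end{proof}

\begin{lemma}\label{solve}
Let $k\geq2$, and let $B\in\g^2_k$ be a cycle such that all $B(x_i)$ and $B(e_j)$ lie in the image of $Q_0$; this is so if $B$ is a boundary. Then there is $X\in\g^1_k$ with $\delta X=B$ and
$$\|X\|_t\leq\frac Ck\|B\|_t\qquad\text{for all }t\in[\tfrac12,1].$$
If $B$ kills all the $x_i$ and $e_j$, then so does $X$.
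\end{lemma}

\begin{proof}
Let $z$ be one of the $x_i$ or $e_j$. Since $Q_0z=0$, we have $(\delta X)(z)=Q_0X(z)$ for every $X$. This explains the remark about boundaries.

Define $X'$ by $X'(z)=\kappa B(z)$ and $X'(s_a)=0$. By \eqref{bideg}, $B(z)$ lies in $\A^{2,k-2}$ or $\A^{3,k-2}$. By Lemma \ref{homotopy}, $Q_0\kappa Q_0=Q_0$ on $\A^{1,k-1}$ and on $\A^{2,k-1}$. Hence $Q_0X'(z)=B(z)$, and $\|X'\|_t\leq(C/k)\|B\|_t$.

The cycle $B'=B-\delta X'$ kills each $z$, and therefore each $\phi_a$. So
$$0=(\delta B')(s_a)=Q_0B'(s_a),\qquad\text{where}\quad B'(s_a)=B(s_a)-X'(\phi_a)\in\A^{2,k-1}.$$
By Lemma \ref{homotopy}, $B'(s_a)=Q_0\kappa B'(s_a)$. Thus
$$X=X'+\sum_a\bigl(\kappa B'(s_a)\bigr)\frac{\p}{\p s_a}$$
satisfies $\delta X=B$. The estimate follows, since $\|X'(\phi_a)\|_t\leq C\|X'\|_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
Necessity was shown in Section \ref{algebroids}. Assume (a) and (b), and take $Q_1$ from Proposition \ref{unobstructed}(1). By Proposition \ref{unobstructed}(2), we can define $Q_2,Q_3,\dots$ successively by applying Lemma \ref{solve} to $B_2,B_3,\dots$. This gives a solution $Q$. By Lemma \ref{dictionary}, it is enough to show that $Q$ converges.

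For each variable $z$ among the $x_i,e_j,s_a$, and for $\frac12\leq t<t'\leq1$, we have Cauchy's inequality
$$\|\p f/\p z\|_t\leq\frac{C}{t'-t}\|f\|_{t'}.$$
We claim that, for a suitable constant $C_1$,
$$\|Q_k\|_t\leq a_k(1-t)^{1-k}\quad\text{for }\tfrac12\leq t<1,\qquad\text{where}\quad a_1=\|Q_1\|_1,\quad a_k=C_1\sum_{j=1}^{k-1}a_{k-j}a_j.$$
This is clear for $k=1$. Suppose it holds for all $j<k$. Take $t'=t+(1-t)/(j+1)$ in Cauchy's inequality. Since $(1+1/j)^{j-1}<3$, the first derivatives of the coefficients of $Q_j$ have norm at most $C(j+1)a_j(1-t)^{-j}$. Therefore
$$\|Q_k\|_t\leq\frac Ck\|B_k\|_t\leq\frac{C_1}{k}\sum_{j=1}^{k-1}(j+1)\,a_{k-j}a_j\,(1-t)^{1-k},$$
where $C_1$ depends only on the constants in Lemma \ref{solve} and Cauchy's inequality, and on the number of variables. As $j+1\leq k$, the claim follows.

The series $a(\zeta)=\sum a_k\zeta^k$ satisfies $a=a_1\zeta+C_1a^2$, and so converges near $0$. Hence $\|Q_k\|_{1/2}\leq K^k$ for some $K$. The coefficients of $Q_k$ are homogeneous in $s$, of degree $k-1$ or $k$. So $Q$ converges for $|x_i|<\rho_i/2$ and small $s$.
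\end{proof}

By starting from a minimal presentation, we can take $\dim S$ to be the minimal number of generators of $\Ext^1(L^*,R)$.

\section{Recognising almost free divisors}\label{recognising}

In this section $n\geq3$.

\begin{lemma}\label{divisor}
A reduced divisor $D\subset V$ is a section of a free divisor if and only if $\Der(\log D)$ has a free extension.
\end{lemma}

\begin{proof}
If $D$ is a section, the module $\Der(\log\tilde D)$ of Section \ref{sections} is a free extension.

For the converse we use Saito's criterion \cite{saito}: on a manifold of dimension $N$, a set of $N$ vector fields tangent to a divisor is a basis of all such fields if and only if its determinant is a reduced equation for the divisor.

Let $\tilde L$ be a free extension of $L=\Der(\log D)$. It has rank $n+r$. Let $\xi_1,\dots,\xi_{n+r}$ be the anchors of a basis, and let $H$ be their determinant. At a point of $V$ where $\nu$ is onto, we can extend a basis of $L$ to one of $\tilde L\otimes R$, in such a way that the anchor has matrix
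\begin{equation}\label{block}
\begin{pmatrix}a&*\\0&1_r\end{pmatrix},
\end{equation}
where $a$ is the anchor of $L$. By Saito's criterion, $H(x,0)/h(x)$ is holomorphic and non-zero at such points. By Hartogs' theorem it is a unit. In particular $H$ is reduced.

The module generated by the $\xi_j$ is closed under brackets. So the Lie derivative of $\xi_1\wedge\dots\wedge\xi_{n+r}$ along $\xi_j$ is a multiple of $\xi_1\wedge\dots\wedge\xi_{n+r}$, which means that $\xi_jH\in(H)$. By Saito's criterion again, $E=\{H=0\}$ is free, with basis $\xi_1,\dots,\xi_{n+r}$. The inclusion $V\to V\times S$ pulls $E$ back to $D$, and is algebraically transverse to $E$ wherever $\nu$ is onto.
\end{proof}

\begin{theorem}\label{general}
Let $D\subset V$ be reduced. If $R/J_D\tp$ is Cohen--Macaulay and $J_D$ has no embedded prime of height three, then $D$ is a section of a free divisor.
\end{theorem}

\begin{proof}
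By Lemma \ref{syz}, $L=\Der(\log D)$ satisfies (a) of Theorem \ref{frob}, and $Z$ is the support of $J_D\tp/J_D$. Let $\Sigma$ be the zero set of $J_D\tp$. A component of $Z$ of codimension three lying in $\Sigma$ would give an embedded prime of height three. So $Y=Z\cap\Sigma$ has codimension at least four.

Off $Z$, the algebroid $L$ is its own free extension. At a point of $Z\setminus\Sigma$, the singular set of $D$ has codimension at least three in $V$, and so $h$ exhibits $D$ as a section of $\{0\}\subset\CC$. Thus (b) holds. Now apply Theorem \ref{frob} and Lemma \ref{divisor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that (2), (3) and (4) are equivalent for all $n\geq3$. Condition (2) says that $J_D\sat=J_D\tp$ and that the quotient by this ideal is Cohen--Macaulay. By Lemma \ref{syz} this is equivalent to (3).

A form $\alpha\in\Omega^1_V$ is torsion in $\Omega^1_D$ exactly when it vanishes on the smooth part of $D$, that is, when $\alpha/h$ is logarithmic. So there is an exact sequence
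$$0\to\Omega^1(\log D)\xrightarrow{\ h\ }\Omega^1_V\to\Omega^1_D/\mathrm{torsion}\to0,$$
and (3) is equivalent to (4) by the Auslander--Buchsbaum formula.

Proposition \ref{nec} shows that (1) implies (3). If $n\geq4$ and (2) holds, then $J_D$ has no associated prime of height three. By Theorem \ref{general}, $D$ is a section of a free divisor. It is free outside $0$, so it is almost free.

Now let $n=3$. Then (2) always holds, since $R/J_D\sat$ has dimension at most one and $\m$ is not associated to it. If $D$ is almost free, then by Theorem \ref{unique}(1) every generically trivial deformation over an Artin algebra comes from a deformation of $i$. Deformations of $i$ can always be lifted, so there are no obstructions.

Conversely, suppose there are no obstructions. Since $D$ is free outside $0$, it is enough, by Theorem \ref{frob} and Lemma \ref{divisor}, to construct a formal free extension at $0$.

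Choose $g_1,\dots,g_r$ which generate $J_D\tp$ modulo $J_D$. The first order deformation $h+\sum s_ag_a$ is generically trivial. So it extends to a series $\hat H\in\hat R=R[[s]]$, all of whose truncations are generically trivial. We identify $\hat R^{4+r}$ with the module of operators
$$P=b_0+\sum b_j\frac{\p}{\p x_j}+\sum c_a\frac{\p}{\p s_a}.$$
Modulo $(s)$, the map $P\mapsto P\hat H$ has image $J_D\tp$. Its kernel $K$ is free of rank $3+r$, because $\pd R/J_D\tp\leq2$.

We claim that every element of $K$ lifts to an operator which kills $\hat H$. Suppose that $P$ has coefficients polynomial in $s$, and that $P\hat H\equiv g$ modulo $(s)^{k+1}$, where $g$ is homogeneous of degree $k\geq1$ in $s$. At a point $y\neq0$ we have $\hat H\equiv\Gamma h$ modulo $(s)^{k+2}$, for an operator $\Gamma:f\mapsto u\cdot(f\circ\gamma)$ congruent to the identity modulo $(s)$. Then
$$g\equiv\Gamma^{-1}P\Gamma h\pmod{(s)^{k+1}}.$$
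Now $\Gamma^{-1}P\Gamma$ is again a differential operator of order at most one, and $h$ does not depend on $s$. So the coefficients of $g$ lie in $J_D$ at $y$, and hence they lie in $J_D\tp$. We can therefore cancel $g$ by adding to $P$ an operator with coefficients in $(s)^k$. Continuing in this way proves the claim.

Lifting a basis of $K$, we obtain a complex $0\to\hat R^{3+r}\to\hat R^{4+r}\to\hat R$. It is exact modulo $(s)$, and hence exact, by successive approximation. So the operators which kill $\hat H$ form a free module $\tilde L$, with $\tilde L\otimes R=K$. It is a Lie algebroid under the commutator, the anchor of $P$ being $P-b_0$. The map $\nu$ sends $(b,c)\in K$ to $c$. It is onto outside $0$, and its kernel is $\Der(\log D)$. Thus $\tilde L$ is a formal free extension.
\end{proof}

Proposition \ref{nec}(4) now tells us how many variables the free divisor needs.

\begin{corollary}\label{ci}
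Let $D\subset(\CC^n,0)$ be reduced, with $n\geq4$. Suppose that $R/J_D\sat$ is Cohen--Macaulay of dimension $n-2$, and that $J_D\sat$ has $m$ generators. Then $D$ has an equation $P(f_1,\dots,f_m)$, where $P$ defines a free divisor in $(\CC^m,0)$. If $m=2$, then $P$ can be taken to be a weighted homogeneous polynomial.
\end{corollary}

\begin{proof}
Take $E$ minimal. Then $\dim W\leq m$, and we may add trivial factors. If $m=2$, then $\dim W=2$, since $\dim W=1$ would give $J_D\sat=R$. So $h_E$ lies in the ideal of its partial derivatives. By \cite{saitoqh}, it is weighted homogeneous in suitable coordinates.
\end{proof}

Theorem \ref{main} also gives a way of constructing almost free divisors, and with them free divisors. For related statements about tame arrangements, see \cite{abe}.

\begin{corollary}
Let $D'\subset(\CC^n,0)$ be free or almost free, with $n\geq4$, and let $X$ be a smooth hypersurface not contained in $D'$. If $D=D'\cup X$ is free outside $0$, then it is almost free.
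\end{corollary}

\begin{proof}
Let $X=\{x_1=0\}$, and put $\mathcal N=\Omega^1(\log D)/\Omega^1(\log D')$. Outside $0$, this module is presented by a square matrix whose determinant is a unit times $x_1$, so there it is an invertible $\OO_X$-module. Since $\depth\Omega^1(\log D)\geq2$ and $\depth\Omega^1(\log D')\geq3$, we have $\depth\mathcal N\geq2$. Thus $\mathcal N$ is a reflexive $\OO_X$-module of rank one, and so $\mathcal N\simeq\OO_X$. It follows that $\pd\Omega^1(\log D)\leq1$.
\end{proof}

Note that $X$ is not assumed to be transverse to $D'$.

\begin{example}
Let $\Delta\subset\PP^{n-1}$ be the dual hypersurface of an elliptic normal curve of degree $n\geq4$, and let $D$ be the cone over $\Delta$. Ordering the points of a hyperplane section gives a quotient map $\pi:A\to\PP^{n-1}$ by the symmetric group $\mathfrak S_n$. Here $A$ is an abelian variety whose tangent space is the reflection representation $\mathfrak h$, and $\pi$ is branched along $\Delta$. The sheaf $\mathcal T=\Der(\log\Delta)=(\pi_*T_A)^{\mathfrak S_n}$ is locally free, and
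$$H^j(\PP^{n-1},\mathcal T(k))=\bigl(H^j(A,\pi^*\OO(k))\otimes\mathfrak h\bigr)^{\mathfrak S_n}.$$
For $0<j<n-1$, this vanishes unless $k=0$. For $k=0$ it is $(\bigwedge^j\mathfrak h\otimes\mathfrak h)^{\mathfrak S_n}$, which is $\CC$ for $j=1$ and zero otherwise. By Serre duality, $\depth\Omega^1(\log D)=n-1$ and $\Ext^1(\Omega^1(\log D),R)=\CC$. So $D$ is not free, but it is almost free, and is a hyperplane section of a free divisor in $\CC^{n+1}$.
\end{example}

\begin{example}\label{umbrella}
The Whitney umbrella $x^2-y^2z=0$ has $J_D\tp=(x,y)$. If it were almost free, then by Proposition \ref{nec} it would be the pull-back of a plane curve $E$ with $i^*J_E=(x,y)$. Then $J_E$ would contain two elements with independent linear parts, so $E$ would be a node and $D$ would be reducible. Thus the umbrella is not almost free. In particular, ``four'' cannot be replaced by ``three'' in Theorem \ref{frob}.

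Nor is it enough in Theorem \ref{main} that $D$ be free outside $0$. The Edelman--Reiner arrangement of the fifteen hyperplanes $\sum_{j\in\lambda}x_j=0$ in $\CC^4$, where $\emptyset\neq\lambda\subseteq\{1,2,3,4\}$, is free outside $0$ and has $\pd\Der(\log D)=1$; see \cite{ms}. But an almost free divisor which is not free has $\depth\Der(\log D)=2$ \cite[2.2]{mond}.
\end{example}

\section{Integrable forms and Malgrange's theorem}\label{last}

We first recover the theorem of \cite{mal1,mal2}. Let $\omega_1,\dots,\omega_r$ be $1$-forms such that $\omega_1\wedge\dots\wedge\omega_r$ vanishes only in codimension at least three, and such that $d\omega_a\wedge\omega_1\wedge\dots\wedge\omega_r=0$ for all $a$. Let $L\subset\theta_V$ be their common kernel. Then $L^*=\Omega^1_V/(\omega_1,\dots,\omega_r)$, and in \eqref{pres} we can take $e_i=dx_i$ and $\phi_a=\omega_a$.

By the de Rham--Saito lemma, $d\omega_a=\sum_b\eta_{ab}\wedge\omega_b$ for some $1$-forms $\eta_{ab}$. The formulae
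$$Q_1x_i=e_i,\qquad Q_1e_i=0,\qquad Q_1s_a=\sum_bs_b\eta_{ab}$$
define a cycle which induces $d$. Suppose that $Q_2,\dots,Q_{k-1}$ satisfy \eqref{recursion} and kill all the $x_i$ and $e_i$. Then $B_k$ kills them too. Moreover $B_k$ is a cycle, by the identity $[Q',Q'^2]=0$ for $Q'=Q_0+\dots+Q_{k-1}$. So Lemma \ref{solve} applies at every step, and the estimates of Section \ref{convergence} give a free extension of $L$, with $Qx_i=e_i$ and $Qe_i=0$.

The anchors of its basis are commuting fields $\p/\p x_i+\sum_ab_{ia}\p/\p s_a$. By the classical Frobenius theorem, the forms $ds_a-\sum_ib_{ia}dx_i$ generate the same module as the differentials of $r$ functions. Restricting to $s=0$, we find that the $\omega_a$ generate the same module as $df_1,\dots,df_r$, for some functions $f_a$. This is Malgrange's theorem.

\begin{proof}[Proof of Theorem \ref{forms}]
The kernel $L$ of $\omega:\theta_V\to R$ is a reflexive Lie algebroid, and it is the module of relations among the coefficients of $\omega$. By Lemma \ref{syz} it satisfies (a) of Theorem \ref{frob}. Let $\Sigma$ be the zero set of $I\tp$. As in Theorem \ref{general}, $Z\cap\Sigma$ has codimension at least four. Off $Z$ the module $L$ is free, and off $\Sigma$ we have just constructed a free extension. So (b) holds, and $L$ has a free extension on some $W=V\times S$.

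This extension has rank $N=\dim W-1$. Let $\xi_1,\dots,\xi_N$ be the anchors of a basis, and let $\tilde\omega$ be the contraction of a volume form by $\xi_1\wedge\dots\wedge\xi_N$. The $1$-form $\tilde\omega$ is integrable. Its coefficients are the maximal minors of the anchor; let $\tilde I$ be the ideal they generate.

On $V\setminus Z$ the anchor has the shape \eqref{block}. By the Hilbert--Burch theorem, the signed maximal minors of the block $a$ are the coefficients of $\omega$, up to a common unit. This has two consequences. First, the pull-back of $\tilde\omega$ to $V$ is a unit times $\omega$, off $Z$ and hence everywhere. Second, $\tilde IR=I$ off $Z$. In particular $\tilde I$ has height at least two, so the anchor gives a resolution
$$0\to\OO_W^N\to\OO_W^{N+1}\to\tilde I\to0.$$
By Lemma \ref{pull}, $\tilde I$ is minimally generated by $m$ elements.

If $\dim W>m$, there is a relation among the coefficients of $\tilde\omega$ in which one entry is a unit. So $\tilde\omega$ kills a non-vanishing vector field, which we may take to be a coordinate field $\xi=\p/\p z$. Contracting $\tilde\omega\wedge d\tilde\omega=0$ by $\xi$ gives $\tilde\omega\wedge L_\xi\tilde\omega=0$. Since $\tilde\omega$ vanishes only in codimension at least two, it follows that $L_\xi\tilde\omega=f\tilde\omega$ with $f$ holomorphic. Hence $\tilde\omega$ is a unit times the pull-back of its restriction to $z=0$.

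This restriction is integrable, and its ideal of coefficients again has height at least two and $m$ minimal generators. Repeating the argument, we find that $\tilde\omega$ is a unit times $\pi^*\eta$, for a submersion $\pi:W\to(\CC^m,0)$ and an integrable form $\eta$. We take $F=\pi|_V$.
\end{proof}

\end{document}
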